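\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\PP{\mathbf{P}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\e{{\vec e}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Splitting loci of curves on elliptic $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
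Let $X$ be an elliptic $K3$ surface of multisection index $k$ and let $|H|$ be a linear system of $k$-sections of genus $g$. We prove that a general curve in $|H|$ satisfies the Petri theorem of Hurwitz--Brill--Noether theory: all of its splitting loci are smooth of the expected dimension.

We then treat the special curves in $|H|$. We determine exactly which splitting types occur on them, and we show that the types whose loci have the expected dimension on every integral curve, in every genus, are precisely the concatenations of two balanced types. In particular, $\dim W^r_d(C)=\rho_k(g,r,d)$ for every integral $C\in|H|$. The Petri theorem also holds on Halphen surfaces, and yields Petri general covers of every degree $k$ and every genus over $\bQ(\cos\frac{2\pi}{k})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The variety $W^r_d(C)$ of degree $d$ line bundles with at least $r+1$ sections on a curve $C$ of genus $g$ has expected dimension $\rho(g,r,d)=g-(r+1)(g-d+r)$. On a $K3$ surface with Picard group $\bZ\cdot H$, this expectation is met in two strong forms. Lazarsfeld \cite{Laz86} proved that a \emph{general} curve in $|H|$ satisfies Petri's condition, and Bayer \cite{Bay18} proved that the dimension is the expected one on \emph{every} smooth curve in $|H|$.

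For a cover $\pi\colon C\to\PP^1$ of degree $k$, the natural invariant of a line bundle $L$ is its \emph{splitting type}, the sequence $\e=(e_1\geq\cdots\geq e_k)$ with $\pi_*L\cong\cO(\e):=\bigoplus_i\cO_{\PP^1}(e_i)$. Write $\Sigma_\e(C)$ for the locus of line bundles of type $\e$, and $W^\e(C)$ for the closed locus where the type is $\e$ or a specialization of it. Their expected codimension is
\[
u(\e):=\ext^1\bigl(\cO(\e),\cO(\e)\bigr)=\sum_{i<j}\max\{0,e_i-e_j-1\}.
\]
We call the cover \emph{Petri general} if the natural map $H^1(C,\cO_C)\to\Ext^1(\pi_*L,\pi_*L)$ is surjective for every line bundle $L$. H.~Larson \cite{Lar21} proved by degeneration that a general cover has this property. The dimension of the splitting loci was found independently by Cook-Powell and Jensen \cite{CPJ22}, and their global geometry was described by E.~Larson, H.~Larson and Vogt \cite{LLV25}. These results refine the theorem of Pflueger \cite{Pfl17} and Jensen--Ranganathan \cite{JR21}, according to which a general cover satisfies, for $d\leq g-1$,
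\begin{equation}\label{eq:rhok}
\dim W^r_d(C)=\rho_k(g,r,d):=\max_{0\leq\ell\leq r}\bigl\{\rho(g,r-\ell,d)-\ell k\bigr\}.
\end{equation}
Throughout, a locus of negative dimension is understood to be empty.

Farkas, Feyzbakhsh and Rojas \cite{FFR25} brought $K3$ surfaces into this theory. They consider surfaces with $\Pic(X)=\bZ\cdot H\oplus\bZ\cdot E$, where $|E|$ is an elliptic pencil and $H\cdot E=k$. Using Bridgeland stability, they prove \eqref{eq:rhok} for a general $C\in|H|$, and for every integral $C\in|H|$ when $\rho_k(g,r,d)<0$ \cite[Theorem 1.4]{FFR25}. For general $X$ and $C$, they also show that the loci $V^r_{d,\ell}$, on which the non-negative part of $\pi_*L$ is a given \emph{balanced} bundle, are smooth of the expected dimension \cite[Theorem 1.5]{FFR25}.

The aim of this paper is to treat all splitting types, all such surfaces, and all integral curves in $|H|$. We use no stability conditions.

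\subsection{The Petri theorem on elliptic surfaces}
We work over $\bC$ and fix $k\geq2$. Let $\pi\colon X\to\PP^1$ be a fibration of a smooth projective surface whose general fibre $E$ is a connected curve of genus one. We say that $X$ has \emph{index $k$} if
\begin{equation}\label{eq:index}
\{D\cdot E: D\in\Pic(X)\}=k\bZ.
\end{equation}
We consider two kinds of surfaces of index $k$: elliptic $K3$ surfaces, and Halphen surfaces, which are rational and satisfy $E\sim kJ$ for some $J\in|-K_X|$. The letter $H$ denotes the class of a smooth irreducible curve of genus $g\geq0$ with $H\cdot E=k$. This includes all the pairs $(X,H)$ of \cite{FFR25}. The Picard number of $X$ is arbitrary and $H$ need not be ample.

\begin{Thm}\label{thm:petri}
Let $X$ be an elliptic $K3$ surface or a Halphen surface of index $k$. For a general curve $C\in|H|$, the cover $\pi\colon C\to\PP^1$ is Petri general. Moreover, for every splitting type $\e$:
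\begin{enumerate}
\item The locus $\Sigma_\e(C)$ is non-empty and smooth of pure dimension $g-u(\e)$ if $u(\e)\leq g$, and it is empty otherwise.
\item Its closure is $W^\e(C)$, which is normal and Cohen--Macaulay, and irreducible if $u(\e)<g$.
\end{enumerate}
\end{Thm}

The proof follows Lazarsfeld's plan: we first let $C$ vary, and then apply generic smoothness. The main point is Theorem \ref{thm:KS}, which says that $L\mapsto\pi_*L$ is a smooth map from the moduli space of sheaves on integral curves in $|H|$ to the stack of vector bundles on $\PP^1$. The obstruction is measured by extensions of $L$ by the kernel of $\pi^*\pi_*L\to L$, twisted by $\omega_X$. We use \eqref{eq:index} to show that the middle term of a non-split extension is filtered by line bundles, and deduce that the obstruction vanishes. This proves Petri generality without degeneration. For non-emptiness and for part (b) we then appeal to \cite{Lar21} and \cite{LLV25}.

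In particular, \cite[Theorem 1.5]{FFR25} holds without any generality assumption on $X$ (Corollary \ref{cor:V}), which answers the question in \cite[Remark 7.7]{FFR25}. It also follows that the comparison between splitting types and Bridgeland stability types suggested in \cite[\S1.2]{FFR25} fails for unbalanced types (Corollary \ref{cor:stab}). For $k\geq5$, hypothesis \eqref{eq:index} is necessary once $H$ is twisted by a large multiple of $E$ (Proposition \ref{prop:necessary}).

\subsection{Splitting types on all curves in the linear system}
In view of Bayer's theorem, one would like every smooth curve in $|H|$ to have splitting loci of the expected dimension. This is false for all $k\geq3$, and we determine for which splitting types it fails. Set
\[
u_m(\e):=\sum_{i\leq m<j}(e_i-e_j-1)\quad(0\leq m\leq k),\qquad u^*(\e):=\max_{0\leq m\leq k}u_m(\e).
\]
A sequence is \emph{balanced} if its entries differ by at most one. Following Lin (see \cite[\S3.2]{Vog26}), we call $\e$ \emph{tame} if it is a concatenation of two balanced sequences. One has $u^*(\e)\leq u(\e)$, with equality exactly when $\e$ is tame.

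For an integral curve $C$, all loci are taken in the compactified Jacobian $\overline{\Pic}^d(C)$ of rank one torsion-free sheaves with $\chi=d+1-g$.

\begin{Thm}\label{thm:types}
Let $X$ be an elliptic $K3$ surface of index $k$. For a splitting type $\e$, the following are equivalent:
\begin{enumerate}
\item $u^*(\e)\leq g$.
\item $\Sigma_\e(C)\neq\emptyset$ for some smooth irreducible curve $C\in|H|$.
\item $\Sigma_\e(C)\neq\emptyset$ for some integral curve $C\in|H|$.
\end{enumerate}
In this case, the pairs $(C,L)$ with $C\in|H|$ integral and $L\in\Sigma_\e(C)$ form a smooth variety of pure dimension $2g-u(\e)$.
\end{Thm}

\begin{Thm}\label{thm:every}
Let $X$ be an elliptic $K3$ surface of index $k$. For \emph{every} integral curve $C\in|H|$:
\begin{enumerate}
\item $\dim W^\e(C)\leq g-u^*(\e)$ for all $\e$.
\item $\dim W^\e(C)=g-u(\e)$ for all tame $\e$.
\item $\dim W^r_d(C)=\rho_k(g,r,d)$ for all $r\geq0$ and $d\leq g-1$.
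\end{enumerate}
\end{Thm}

Part (b) extends to no other splitting type. Indeed, if $\e$ is not tame, then in each genus with $u^*(\e)\leq g<u(\e)$, Theorem \ref{thm:types} gives a smooth curve in $|H|$ on which $\Sigma_\e$ is non-empty although its expected dimension is negative.

To prove Theorem \ref{thm:every}, we map $\Sigma_\e(C)$ locally to a moduli space of simple sheaves of dimension $2(g-u_m(\e))$, with finite fibres and isotropic image. The idea of bounding Brill--Noether loci by means of the symplectic form is Bayer's \cite{Bay18}. The existence statement in Theorem \ref{thm:types} is proved by induction on $g$, by smoothing the union of a curve in $|H-E|$ and a fibre. Such unions appear already in \cite[\S7]{FFR25}. Here we smooth them inside an explicit pencil, along which we can compute the splitting type.

\subsection{Petri general covers over number fields}
For prime $k$, curves satisfying \eqref{eq:rhok} are constructed in \cite[Theorem 1.7]{FFR25} over a number field of degree at most $k^2-1$. The Halphen case of Theorem \ref{thm:petri} gives a stronger property, for all $k$, over a field of degree $\varphi(k)/2$ when $k\geq3$.

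\begin{Thm}\label{thm:fields}
For all $k\geq2$ and $g\geq1$, there is a Petri general cover $C\to\PP^1$ of degree $k$ and genus $g$ defined over $\bQ(\cos\frac{2\pi}{k})$. If $k\leq10$ or $k=12$, there is one defined over $\bQ$.
\end{Thm}

We do not settle the question, raised in \cite{FFR25}, of examples over $\bQ$ for all $k$.

\section{Splitting loci}

In this section we collect the numerical facts we need, and we recall the consequences of Petri generality.

\subsection{Numerical invariants}
Writing $\chi:=\chi(\cO(\e))=e_1+\cdots+e_k+k$, we have
\begin{equation}\label{eq:um}
u_m(\e)=k(e_1+\cdots+e_m)-m\chi+m^2.
\end{equation}
A specialization of $\e$ is a type with the same $\chi$ whose partial sums are at least those of $\e$. Hence $u^*$ does not decrease under specialization. Note also that $u^*\geq u_0=0$.

\begin{Lem}\label{lem:comb}
Let $\e$ be a splitting type.
\begin{enumerate}
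\item One has $u^*(\e)\leq u(\e)$, with equality if and only if $\e$ is tame.
\item Suppose $\e$ is not tame, and let $\e^{\,-}$ be obtained from $\e$ by subtracting $1$ from a largest entry and adding $1$ to a smallest entry. Then $u^*(\e^{\,-})\leq u^*(\e)-k$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $e_1=0$. Let $p$ be the number of entries equal to $0$, and $p'$ the number of entries that are at least $-1$. Then $\e$ is tame if and only if $(e_{p'+1},\dots,e_k)$ is balanced, and in that case $u(\e)=u_{p'}(\e)$. The rest of (a) follows from
\[
u(\e)\geq u(e_1,\dots,e_m)+u(e_{m+1},\dots,e_k)+u_m(\e).
\]

If $\e$ is not tame, then $e_{p'+1}\leq-2$ and $e_k\leq-4$, so $s:=\sum_{j>p'}(-e_j-1)\geq k-p'+2$. For $0\leq m<p$ we have
\[
u_m(\e)=m(s-p+m),\qquad u_{p'}(\e)=ps+(p'-p)(s-k+p')\geq ps+2(p'-p).
\]
Therefore
\[
u_{p'}(\e)-u_m(\e)\geq(p-m)(s+m)+2(p'-p)\geq s+p-1+2(p'-p)>k.
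\]
Thus $u_m(\e)<u^*(\e)-k$ for $m<p$. Applying this to $(-e_k,\dots,-e_1)$ gives the same inequality for $m>k-q$, where $q$ is the multiplicity of $e_k$. By \eqref{eq:um}, the number $u_m(\e^{\,-})$ equals $u_m(\e)-k$ if $p\leq m\leq k-q$, and equals $u_m(\e)$ otherwise. This proves (b).
\end{proof}

Now let $\chi=d+1-g\leq0$. Suppose that $\e$ has exactly $m\geq1$ non-negative entries, with sum $\ell$, so that $h^0(\cO(\e))=m+\ell=:r+1$. Then \eqref{eq:um} reads
\begin{equation}\label{eq:umrho}
g-u_m(\e)=\rho(g,r-\ell,d)-\ell k.
\end{equation}
For $\max\{0,r+2-k\}\leq\ell\leq r$, let $\vec w_{r,\ell}$ be the type with these invariants whose non-negative and negative parts are both balanced, as in \cite[Lemma 2.2]{Lar21}. It satisfies $g-u(\vec w_{r,\ell})=\rho(g,r-\ell,d)-\ell k$.

\begin{Lem}\label{lem:rho}
Let $r\geq0$ and $d\leq g-1$. Every $\e$ with $\chi=d+1-g$ and $h^0(\cO(\e))\geq r+1$ satisfies $g-u^*(\e)\leq\rho_k(g,r,d)$. Moreover, $g-u(\vec w_{r,\ell})=\rho_k(g,r,d)$ for some $\ell$.
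\end{Lem}

\begin{proof}
The first claim follows from \eqref{eq:umrho}, as $\rho_k(g,r,d)$ decreases with $r$. For the second, put $m=r+1-\ell$, so that
\begin{equation}\label{eq:quadratic}
\rho(g,r-\ell,d)-\ell k=g-k(r+1)+m(k+\chi-m).
\end{equation}
Replacing $m$ by $m-1$ adds $2m-1-k-\chi$ to this quantity, which is positive if $m\geq k$. So the maximum is attained with $m\leq k-1$, that is, with $\ell\geq r+2-k$.
\end{proof}

\subsection{Petri general covers}
Let $\mathfrak B$ be the smooth stack of rank $k$ vector bundles on $\PP^1$. The bundle $\cO(\e)$ defines a smooth locally closed substack $\mathfrak B_\e$ of codimension $u(\e)$, whose closure consists of the specializations of $\e$. A cover is Petri general precisely when the map $\Pic(C)\to\mathfrak B$ given by a Poincar\'e bundle is smooth. We use the irreducibility of the Hurwitz space and the following known results.
\begin{itemize}
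\item For a general cover, $W^\e(C)$ is non-empty of dimension $g-u(\e)$ if $u(\e)\leq g$ \cite[Theorem 1.2]{Lar21}, and irreducible if $u(\e)<g$ \cite[Theorem 1.2]{LLV25}.
\item The closure of $\mathfrak B_\e$ is normal and Cohen--Macaulay \cite[Corollary 1.3]{LLV25}.
\end{itemize}

\begin{Prop}\label{prop:consequences}
Every Petri general cover satisfies (a) and (b) of Theorem \ref{thm:petri}.
\end{Prop}

\begin{proof}
If $u(\e)\leq g$, then $W^\e(C)\neq\emptyset$ by specialization from a general cover. All assertions other than irreducibility now follow from the smoothness of $\Pic(C)\to\mathfrak B$. The Petri general covers of a fixed $\PP^1$ form an open substack $\mathcal U$ of the Hurwitz space, since up to twisting by $\pi^*\cO(1)$ there are only $k$ degrees to consider. The universal Picard variety over $\mathcal U$ maps, locally, smoothly to $\mathcal U\times\mathfrak B$. Hence the loci $W^\e(C)$ form a proper flat family over $\mathcal U$ with normal fibres. Their number of connected components is therefore constant, and it equals one if $u(\e)<g$.
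\end{proof}

\section{The Petri theorem via elliptic surfaces}

In this section $X$ is an elliptic $K3$ surface or a Halphen surface of index $k$. In the first case $H^2=2g-2$. In the second, $H\cdot K_X=-1$ and $H^2=2g-1$. In both cases $h^1(\cO_X)=0$ and $\dim|H|=g$.

Let $\cM_d$ be the moduli space of sheaves $L\in\overline{\Pic}^d(C)$, where $C$ ranges over the integral curves in $|H|$. It is open in a moduli space of stable sheaves on $X$, and proper over the locus of integral curves. We have $\Hom(L,L)=\bC$ and
\begin{equation}\label{eq:ext2}
\ext^2_X(L,L)=\hom(L,L\otimes\omega_X)=p_g(X).
\end{equation}
In the Halphen case this holds because a non-zero map $L\to L\otimes\omega_X$ would be injective, while $\chi(L\otimes\omega_X)=\chi(L)-1$. Thus $\cM_d$ is smooth of dimension $2g$ with tangent space $\Ext^1_X(L,L)$; in the $K3$ case we use \cite{Muk84}.

\subsection{Fibre degrees}
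For a coherent sheaf $G$ on $X$, put $\deg_E(G):=c_1(G)\cdot E$. This is additive in exact sequences and non-negative on torsion sheaves. By \eqref{eq:index}, it is always a multiple of $k$.

\begin{Lem}\label{lem:tf}
Let $L\in\cM_d$, and let $0\to P\to G\to L\to0$ be a non-split extension with $P$ locally free. Then $G$ is torsion-free.
\end{Lem}

\begin{proof}
The torsion subsheaf $T\subset G$ injects into $L$, and the extension class comes from $\Ext^1(L/T,P)$. If $T\neq0$, then $L/T$ has finite length, so this group vanishes.
\end{proof}

The next lemma is an instance of the standard Riemann--Roch bound for simple sheaves.

\begin{Lem}\label{lem:ch2}
Let $G$ be a torsion-free sheaf with $\deg_E(G)=0$, all of whose subsheaves have $\deg_E\leq0$. Then $\ch_2(G)\leq0$. If equality holds, then $G$ is an iterated extension of line bundles whose classes lie in $\bQ\cdot E$.
\end{Lem}

\begin{proof}
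Choose a filtration of $G$ of maximal length whose quotients are non-zero torsion-free sheaves with $\deg_E=0$. Let $Q$ be one of the quotients and $n$ its rank. All subsheaves of $Q$ have $\deg_E\leq0$. Hence the kernel and the image of an endomorphism of $Q$ both have $\deg_E=0$, and by maximality one of them is zero. So $\Hom(Q,Q)$ has no zero divisors, and equals $\bC$.

It follows that $\ext^2(Q,Q)=\hom(Q,Q\otimes\omega_X)=p_g(X)$, since in the Halphen case $Q\otimes\omega_X\cong Q(-J)$ is a proper subsheaf of $Q$. Therefore
\[
n^2\chi(\cO_X)+2n\ch_2(Q)-c_1(Q)^2=\chi(Q,Q)\leq\chi(\cO_X).
\]
By the Hodge index theorem $c_1(Q)^2\leq0$, with equality only if $c_1(Q)\in\bQ\cdot E$. As $\chi(\cO_X)>0$, we get $\ch_2(Q)\leq0$. Equality forces $n=1$ and $c_1(Q)^2=0$, and then $c_2(Q)=0$, so $Q$ is a line bundle. Summing over the quotients proves the lemma.
\end{proof}

\subsection{The Kodaira--Spencer map}

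\begin{Thm}\label{thm:KS}
For every $L\in\cM_d$, with $V:=\pi_*L$, the natural map
\[
\kappa_L\colon\Ext^1_X(L,L)\longrightarrow\Ext^1_{\PP^1}(V,V)
\]
is surjective. Consequently, $\Sigma_\e(|H|):=\{L\in\cM_d:\pi_*L\cong\cO(\e)\}$ is either empty or smooth of pure dimension $2g-u(\e)$, with tangent space $\ker(\kappa_L)$ at $L$.
\end{Thm}

\begin{proof}
The map $\kappa_L$ is the Kodaira--Spencer map of the direct image of a local universal family, so the second assertion follows from the first.

The support $C$ of $L$ is finite over $\PP^1$, so evaluation gives an exact sequence
\begin{equation}\label{eq:kernel}
0\longrightarrow N\longrightarrow\pi^*V\stackrel{\ev}{\longrightarrow}L\longrightarrow0.
\end{equation}
The sheaf $N$ is locally free, since $L$ is pure of dimension one. Under the adjunction $\Ext^1(V,V)\cong\Ext^1(\pi^*V,L)$, the map $\kappa_L$ is composition with $\ev$. As $\Ext^2(\pi^*V,L)=0$, we obtain an exact sequence
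\[
\Ext^1(L,L)\stackrel{\kappa_L}{\longrightarrow}\Ext^1(V,V)\longrightarrow\Ext^1(N,L)\longrightarrow\Ext^2(L,L)\longrightarrow0.
\]
By \eqref{eq:ext2} and Serre duality, it suffices to prove that
\begin{equation}\label{eq:goal}
\ext^1(L,N\otimes\omega_X)\leq p_g(X).
\end{equation}

Let $F=\pi^{-1}(t)$ be a smooth fibre meeting $C$ transversally in $x_1,\dots,x_k$. The fibre of $V$ at $t$ is $\bigoplus_iL|_{x_i}$, so restricting \eqref{eq:kernel} to $F$ gives
\begin{equation}\label{eq:NF}
(N\otimes\omega_X)|_F\cong N|_F\cong\cO_F(-x_1)\oplus\cdots\oplus\cO_F(-x_k).
\end{equation}
This bundle is semistable of slope $-1$. Hence every non-zero subsheaf of $N\otimes\omega_X$ has $\deg_E<0$.

\medskip
\textbf{Step 1.} Take $0\neq\xi\in\Ext^1(L,N\otimes\omega_X)$, and let
\begin{equation}\label{eq:Gxi}
0\longrightarrow N\otimes\omega_X\longrightarrow G_\xi\longrightarrow L\longrightarrow0
\end{equation}
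be the corresponding extension. Then $G_\xi$ is torsion-free by Lemma \ref{lem:tf}, and $\deg_E(G_\xi)=0$. A non-zero subsheaf $G'\subset G_\xi$ meets $N\otimes\omega_X$ in a non-zero subsheaf $N'$, so
\[
\deg_E(G')\leq\deg_E(N')+\deg_E(L)<k.
\]
Since $\deg_E(G')$ is a multiple of $k$, we conclude that $\deg_E(G')\leq0$. Thus Lemma \ref{lem:ch2} applies to $G_\xi$. On the other hand, $K_X^2=K_X\cdot E=0$, so \eqref{eq:kernel} and \eqref{eq:Gxi} give
\[
\ch_2(G_\xi)=\ch_2(\pi^*V)+c_1(N)\cdot K_X=-H\cdot K_X.
\]
On a Halphen surface this equals $1$, contradicting Lemma \ref{lem:ch2}. This proves \eqref{eq:goal} in that case.

\medskip
\textbf{Step 2.} Let $X$ be a $K3$ surface. Then $\ch_2(G_\xi)=0$, so $G_\xi$ is an iterated extension of line bundles with classes in $\bQ\cdot E$. Fix a fibre $F$ as above and a non-torsion point $\eta\in\Pic^0(F)$. These line bundles restrict to torsion line bundles on $F$, so $G_\xi|_F\otimes\eta$ has no cohomology, for every $\xi\neq0$. The sequence \eqref{eq:Gxi} remains exact on $F$. Its coboundary map
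\[
\partial_\xi\colon H^0(F,L|_F\otimes\eta)\longrightarrow H^1(F,N|_F\otimes\eta)
\]
is therefore an isomorphism for every $\xi\neq0$. Both spaces have dimension $k$, and $\partial_\xi$ depends linearly on $\xi$. So $\det(\partial_\xi)$ is a homogeneous polynomial of degree $k$ on $\Ext^1(L,N)$ vanishing only at the origin. This forces $\ext^1(L,N)\leq1$, which is \eqref{eq:goal}.
\end{proof}

\subsection{General curves}

\begin{proof}[Proof of Theorem \ref{thm:petri}]
Up to twisting by $\cO_X(E)$, only finitely many of the loci $\Sigma_\e(|H|)$ are non-empty. They are smooth by Theorem \ref{thm:KS}. By generic smoothness, all the support maps $\Sigma_\e(|H|)\to|H|$ are smooth over a general $C\in|H|$. Let $L\in\Pic^d(C)$. Then $\ker(\kappa_L)$ surjects onto $T_{[C]}|H|$. The kernel of $T_L\cM_d\to T_{[C]}|H|$ therefore has dimension $g$, and so equals its subspace $H^1(C,\cO_C)$. Hence
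\[
\Ext^1_X(L,L)=\ker(\kappa_L)+H^1(C,\cO_C).
\]
As $\kappa_L$ is surjective, so is its restriction to $H^1(C,\cO_C)$. Thus the cover is Petri general, and Proposition \ref{prop:consequences} applies.
\end{proof}

For $d\leq g-1$ and $\max\{0,r+2-k\}\leq\ell\leq r$, the locus $V^r_{d,\ell}(C)$ of \cite{FFR25} consists of those $L\in\Pic^d(C)$ for which the non-negative part of $\pi_*L$ is the balanced bundle $A$ of rank $r+1-\ell$ and degree $\ell$.

\begin{Cor}\label{cor:V}
For every $X$ as in Theorem \ref{thm:petri} and a general $C\in|H|$, the locus $V^r_{d,\ell}(C)$ is smooth of pure dimension $\rho(g,r-\ell,d)-\ell k$. It is non-empty exactly when this number is non-negative.
\end{Cor}

\begin{proof}
Let $V=A\oplus B$, where all summands of $B$ are negative. The bundle $A$ is rigid and $\Hom(A,B)=0$. So in a versal deformation of $V$, the locus where the non-negative part is $A$ is the locus to which the subbundle $A$ extends. This is smooth with normal space $\Ext^1(A,B)$, whose dimension is given by \eqref{eq:umrho}. We pull back by the smooth map $\Pic^d(C)\to\mathfrak B$. For non-emptiness, note that $V^r_{d,\ell}(C)$ contains $\Sigma_{\vec w_{r,\ell}}(C)$.
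\end{proof}

We next show that hypothesis \eqref{eq:index} cannot be dropped.

\begin{Prop}\label{prop:necessary}
Let $X$ be any elliptic $K3$ surface and $H$ a class with $H\cdot E=k\geq5$. Suppose that \eqref{eq:index} fails. Then for $n\gg0$, no smooth irreducible curve in $|H+nE|$ satisfies \eqref{eq:rhok} for all $r$ and $d$.
\end{Prop}

\begin{proof}
The index of $X$ is a proper divisor of $k$, so there is a divisor $D$ with $2\leq c:=D\cdot E\leq k-2$. Then $c(k-c)>k$. A smooth $C\in|H+nE|$ has genus $g=kn+O(1)$. Choose $t\in\bZ$ such that $d:=(D+tE)\cdot C$ satisfies $g-k\leq d\leq g-1$. Then $kt=(k-c)n+O(1)$. Since $(D+tE-C)\cdot E<0$, we have
\[
r+1:=h^0\bigl(\cO_C(D+tE)\bigr)\geq h^0\bigl(\cO_X(D+tE)\bigr)\geq ct+O(1).
\]
Thus $W^r_d(C)\neq\emptyset$, whereas \eqref{eq:quadratic} gives
\[
\rho_k(g,r,d)\leq g-k(r+1)+\tfrac{k^2}{4}\leq\bigl(k-c(k-c)\bigr)n+O(1)<0.\qedhere
\]
\end{proof}

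\subsection{Comparison with Bridgeland stability types}
Let $X$ be a $K3$ surface with $\Pic(X)=\bZ\cdot H\oplus\bZ\cdot E$ as in \cite{FFR25}, and let $k\geq3$ and $d<g-1$. A stability type in the sense of \cite[Definition 5.1]{FFR25} may be recorded as a sequence $e_1\geq\cdots\geq e_m\geq0$. The Gieseker stable sheaves with Mukai vector $(0,H,d+1-g)$ and this stability type form a locus which is empty or irreducible of dimension
\begin{equation}\label{eq:stabdim}
2g-k(e_1+\cdots+e_m)-m(g-d-1)-m^2,
\end{equation}
by \cite[Theorem 1.2]{FFR25}. It is suggested in \cite[\S1.2]{FFR25} that on every integral $C\in|H|$, the sheaves of this stability type and the sheaves whose splitting type has non-negative part $(e_1,\dots,e_m)$ form loci with the same closure.

\begin{Cor}\label{cor:stab}
Let $\e$ be a splitting type with $\chi=d+1-g<0$ and $u(\e)\leq g$, whose non-negative part $(e_1,\dots,e_m)$ is not balanced. Then the two closures differ on a general $C\in|H|$.
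\end{Cor}

\begin{proof}
By \eqref{eq:um}, the number \eqref{eq:stabdim} equals $2g-u_m(\e)$. So the first locus on $C$ is empty or has dimension at least $g-u_m(\e)$. By Theorem \ref{thm:petri}, the second is non-empty of dimension at most $g-u_m(\e)-u(e_1,\dots,e_m)<g-u_m(\e)$.
\end{proof}

For instance, this applies to $k=3$, $\e=(2,0,-6)$ and $d=g-2$, for all $g\geq13$.

\section{Splitting loci on arbitrary integral curves}

In this section and the next, $X$ is an elliptic $K3$ surface of index $k$. Thus $\omega_{X/\PP^1}=\pi^*\cO(2)$ and $R^1\pi_*\cO_X=\cO(-2)$.

\subsection{Relative Lazarsfeld--Mukai sheaves}
Let $L\in\overline{\Pic}^d(C)$ with $C\in|H|$ integral. Fix a decomposition $\pi_*L=A\oplus B$, where $B$ has rank $n\geq1$, and put $P:=\pi^*(B(2))$. Relative duality gives an isomorphism
\[
\Ext^1_X(L,P)\cong\Hom_{\PP^1}(\pi_*L,B),
\]
which sends an extension to its coboundary map $\pi_*L\to R^1\pi_*P=B$. The projection onto $B$ thus defines an extension
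\begin{equation}\label{eq:LM}
0\longrightarrow P\stackrel{i}{\longrightarrow}G\stackrel{p}{\longrightarrow}L\longrightarrow0.
\end{equation}
By construction $R^1\pi_*G=0$, and there is an exact sequence
\begin{equation}\label{eq:pushG}
0\longrightarrow B(2)\longrightarrow\pi_*G\longrightarrow A\longrightarrow0.
\end{equation}

\begin{Lem}\label{lem:simple}
The sheaf $G$ is torsion-free and simple, and its subsheaves of rank less than $n$ have $\deg_E\leq0$. Moreover,
\[
\ext^1(G,G)=2g-2\chi\bigl(B^\vee\otimes A(-2)\bigr).
\]
\end{Lem}

\begin{proof}
Lemma \ref{lem:tf} shows that $G$ is torsion-free. Suppose that $G'\subset G$ has rank less than $n$ and $\deg_E(G')>0$. We may take $G'$ saturated. By \eqref{eq:index} we have $\deg_E(G')\geq k=\deg_E(G)$. So on a general fibre $F$, the quotient $(G/G')|_F$ is a non-zero vector bundle of degree at most zero. It is generically generated by the sections of the trivial bundle $P|_F$, hence it is trivial. Then $H^1(F,G|_F)\neq0$, contradicting $R^1\pi_*G=0$.

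If a non-zero endomorphism of $G$ were not injective, its kernel and image would both have rank less than $n$, giving $\deg_E(G)\leq0$. So $\Hom(G,G)$ has no zero divisors and $G$ is simple.

Finally, $\chi(P,P)=2n^2$ and $\chi(L,L)=2-2g$, while
\[
\chi(L,P)=\chi(P,L)=\chi\bigl(B^\vee(-2)\otimes(A\oplus B)\bigr)=\chi\bigl(B^\vee\otimes A(-2)\bigr)-n^2.
\]
The formula follows from $\ext^1(G,G)=2-\chi(G,G)$.
\end{proof}

\begin{Lem}\label{lem:finite}
There are only finitely many subbundles $S\subset\pi_*G$ with $S\cong B(2)$ for which the cokernel of $\pi^*S\to G$ is a rank one torsion-free sheaf on $C$.
\end{Lem}

\begin{proof}
Put $W:=\pi_*G$ and $b:=\deg B(2)$. Let $\mathcal Q$ be the projective Quot scheme of all subsheaves $S\subset W$ of rank $n$ and degree $b$.

We claim that $\pi^*S\to G$ is injective for every $S\in\mathcal Q$. Otherwise its image $I$ has rank less than $n$, so $\deg_E(I)\leq0$ by Lemma \ref{lem:simple}. On a general fibre $F=\pi^{-1}(t)$, the bundle $I|_F$ is globally generated, hence trivial. But $H^0(I|_F)$ contains the $n$-dimensional subspace $S|_t$ of $W|_t=H^0(G|_F)$, a contradiction.

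The Pl\"ucker morphism $\mathcal Q\to\PP H^0\bigl((\bigwedge^nW)(-b)\bigr)$ has projective image $Y$, and it is injective on the set of subbundles. The natural map $\pi^*\bigwedge^nW\to\det G=\cO_X(H+bE)$ induces a linear map
\[
H^0\bigl(\PP^1,({\textstyle\bigwedge^n}W)(-b)\bigr)\longrightarrow H^0\bigl(X,\cO_X(H)\bigr),
\]
which sends the Pl\"ucker vector of $S$ to the determinant of $\pi^*S\to G$. By the claim, the centre of this linear projection is disjoint from $Y$. The resulting morphism $Y\to|H|$ is therefore finite. The subbundles in the statement lie in its fibre over $[C]$.
\end{proof}

\subsection{The symplectic form}
By \cite{Muk84}, the moduli space of simple sheaves on $X$ is a smooth algebraic space with a symplectic form. On the tangent space $\Ext^1(G,G)$, this form is $(\gamma_1,\gamma_2)\mapsto\tr(\gamma_1\gamma_2)\in H^2(\cO_X)$.

\begin{Lem}\label{lem:form}
Consider two first order deformations of the sequence \eqref{eq:LM} in which $P$ deforms trivially. For $j=1,2$, let $\gamma_j\in\Ext^1(G,G)$ and $\lambda_j\in\Ext^1(L,L)$ be their Kodaira--Spencer classes. Then $\tr(\gamma_1\gamma_2)=\tr(\lambda_1\lambda_2)$.
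\end{Lem}

\begin{proof}
Let $\delta\in\Ext^1(L,P)$ be the class of \eqref{eq:LM}. By naturality of the Kodaira--Spencer class,
\[
\gamma_j\,i=0,\qquad p\,\gamma_j=\lambda_j\,p,\qquad\delta\,\lambda_j=0.
\]
The first relation gives $\gamma_1=\alpha p$ for some $\alpha\in\Ext^1(L,G)$. The second gives $(p\alpha-\lambda_1)p=0$, so $p\alpha=\lambda_1+\beta\delta$ for some $\beta\in\Hom(P,L)$. Hence
\[
\tr(\gamma_1\gamma_2)=\tr(\alpha\lambda_2p)=\tr(p\alpha\lambda_2)=\tr(\lambda_1\lambda_2)+\tr(\beta\delta\lambda_2)=\tr(\lambda_1\lambda_2).\qedhere
\]
\end{proof}

The symplectic form of $\cM_d$ vanishes on $\Pic^d(C)$, because there the product factors through $H^2(C,\cO_C)=0$. Since $C$ is an integral curve on a smooth surface, $\Pic^d(C)$ is dense in $\overline{\Pic}^d(C)$ by \cite{AIK77}. So $\overline{\Pic}^d(C)$ is isotropic. Every subvariety of a possibly singular isotropic subvariety of a smooth symplectic variety is again isotropic \cite[Proposition 1.3.30]{CG97}. Thus the form vanishes on every smooth locally closed subvariety of $\overline{\Pic}^d(C)$.

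\begin{proof}[Proof of Theorem \ref{thm:every}]
Since $u^*$ does not decrease under specialization and $u_k=u_0$, part (a) follows once we show that $\dim\Sigma_\e(C)\leq g-u_m(\e)$ for all $\e$ and $0\leq m<k$. Put $A:=\bigoplus_{i\leq m}\cO(e_i)$ and $B:=\bigoplus_{i>m}\cO(e_i)$, so that $\chi(B^\vee\otimes A(-2))=u_m(\e)$.

Let $Z$ be a smooth variety, \'etale over a dense open subset of a reduced irreducible component of $\Sigma_\e(C)$. We choose $Z$ so that there is a universal sheaf $\mathcal L$ on $Z\times X$ whose direct image on $Z\times\PP^1$ is isomorphic to $\cO_Z\boxtimes(A\oplus B)$. Relative duality for $\mathrm{id}_Z\times\pi$ then produces a flat family of sequences \eqref{eq:LM},
\[
0\longrightarrow\cO_Z\boxtimes P\longrightarrow\mathcal G\longrightarrow\mathcal L\longrightarrow0.
\]
By Lemma \ref{lem:simple}, the family $\mathcal G$ defines a morphism $\psi$ from $Z$ to a moduli space of simple sheaves of dimension $2(g-u_m(\e))$.

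The sheaf $\mathcal L_z$ is recovered from $\mathcal G_z$ and the subbundle $B(2)\subset\pi_*\mathcal G_z$ of \eqref{eq:pushG}. So $\psi$ has finite fibres by Lemma \ref{lem:finite}, and $d\psi$ is injective at a general point of $Z$. By Lemma \ref{lem:form} and the paragraph following it, the image of $d\psi$ is isotropic. Hence $\dim Z\leq g-u_m(\e)$, which proves (a).

Suppose now that $u(\e)\leq g$. Since $\cM_d$ is proper over the locus of integral curves, Theorem \ref{thm:petri} and semicontinuity of fibre dimension give $\dim W^\e(C)\geq g-u(\e)$ for every integral $C\in|H|$. Together with (a), this gives (b) by Lemma \ref{lem:comb}(a), and (c) by Lemma \ref{lem:rho}.
\end{proof}

\section{Non-emptiness of splitting loci on special curves}

We now realize every splitting type with $u^*(\e)\leq g$ on a smooth curve. The first lemma allows us to argue by induction on the genus.

\begin{Lem}\label{lem:HminusE}
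If $g\geq k$, then $|H-E|$ contains a smooth irreducible curve, of genus $g-k$.
\end{Lem}

\begin{proof}
The class $D:=H-E$ satisfies $D^2=2(g-k)-2\geq-2$ and $D\cdot E=k$, so it is effective. By \eqref{eq:index} we can write $D\sim\Gamma+R$, where $\Gamma$ is integral with $\Gamma\cdot E=k$, and $R\geq0$ is supported on fibres. Moreover $D\cdot\Theta=H\cdot\Theta\geq0$ for every component $\Theta$ of a fibre.

If $D$ is not nef, then $D\cdot\Gamma<0$, so $\Gamma^2=-2$ and $\Gamma\cdot R\leq1$. Then $R^2=D\cdot R-\Gamma\cdot R\geq-1$. As $R^2$ is even and non-positive, it is zero. There are no multiple fibres, so $R$ is a sum of fibres by Zariski's lemma. Now $\Gamma\cdot R\leq1$ forces $R=0$, and $\Gamma$ is the required curve.

If $D$ is nef, then by \cite{SD74} it has a smooth irreducible member unless $D\sim aE'$ or $D\sim aE'+\Theta$. Here $a\geq2$, $E'$ is a smooth elliptic curve, and $\Theta$ is a smooth rational curve with $E'\cdot\Theta=1$. In both cases $aE'\cdot E\leq k$, so $E'\cdot E=0$ by \eqref{eq:index}, and $E'\sim E$. The first case then contradicts $D\cdot E=k$, and the second contradicts \eqref{eq:index}.
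\end{proof}

\begin{Prop}\label{prop:step}
Let $C\subset X$ be a smooth irreducible curve with $C\cdot E=k$, and let $L$ be a line bundle on $C$ with $\pi_*L\cong\cO(a)\oplus U\oplus\cO(b)$. Assume that $a>b$ and that the summands of $U$ have degrees between $b-1$ and $a+1$. Then there are a smooth irreducible curve $C'\in|C+E|$ and a line bundle $L'$ on $C'$ with
\[
\pi_*L'\cong\cO(a+1)\oplus U\oplus\cO(b-1).
\]
\end{Prop}

\begin{proof}
Form the extension \eqref{eq:LM} with $B=\cO(b)$. The sheaf $G$ is torsion-free of rank one, so $G\cong\mathcal I_Z(C+(b+2)E)$ for a finite subscheme $Z\subset X$. The map $i$ is given by an equation $f\in H^0(\mathcal I_Z(C))$ of $C$. With $W:=\pi_*G$, the sequence \eqref{eq:pushG} becomes
\[
0\longrightarrow\cO(b+2)\longrightarrow W\longrightarrow\cO(a)\oplus U\longrightarrow0.
\]
Let $T\subset W$ be the preimage of $\cO(a)$. It has rank two and degree $a+b+2$, and $W/T\cong U$.

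Since $a\geq b+1$, there is a non-zero map $\cO(b+1)\to\cO(a)$. It lifts to $T$, because $\Ext^1(\cO(b+1),\cO(b+2))=0$. The lift is an element
\[
f'\in\Hom(\cO(b+1),T)\subset\Hom(\cO(b+1),W)=H^0\bigl(\mathcal I_Z(C+E)\bigr).
\]
Its image in $H^0(L(-(b+1)E))$ is non-zero, so $f'$ does not vanish identically on $C$. Choose a smooth fibre $F$, with equation $x\in H^0(\PP^1,\cO(1))$, such that $f'$ vanishes at no point of $C\cap F$. Consider the pencil spanned by $xf$ and $f'$. Its base points are smooth points of the member $C+F$. By Bertini's theorem, the divisor $C'$ of $xf+sf'$ is smooth for general $s\in\bC$. It is connected by semicontinuity, as $h^0(\cO_{C+F})=1$.

Define $L'$ by the exact sequence
\[
0\longrightarrow\cO_X((b+1)E)\xrightarrow{\ xf+sf'\ }G\longrightarrow L'\longrightarrow0.
\]
It is a twist of the ideal sheaf of $Z$ in $C'$, hence a line bundle on $C'$. As $R^1\pi_*G=0$, we obtain
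\[
0\longrightarrow W/\cO(b+1)\longrightarrow\pi_*L'\longrightarrow\cO(b-1)\longrightarrow0.
\]
Both $xf$ and $f'$ map $\cO(b+1)$ into $T$. The sheaf $T/\cO(b+1)$ has rank one and degree $a+1$, and it is torsion-free, being contained in $\pi_*L'$. So $\pi_*L'$ has a filtration whose successive quotients, starting from the subbundle, are $\cO(a+1)$, $U$ and $\cO(b-1)$. This filtration splits, since the assumptions on the degrees give
\[
\Ext^1\bigl(U,\cO(a+1)\bigr)=\Ext^1\bigl(\cO(b-1),\cO(a+1)\oplus U\bigr)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Clearly (b) implies (c), and (c) implies (a) by Theorem \ref{thm:every}. The last assertion is part of Theorem \ref{thm:KS}. We prove that (a) implies (b) by induction on $g$, for all classes $H$ on $X$ at once.

If $\e$ is tame, then $u(\e)=u^*(\e)\leq g$, and Theorem \ref{thm:petri} applies. Otherwise, Lemma \ref{lem:comb} gives $0\leq u^*(\e^{\,-})\leq g-k$. By Lemma \ref{lem:HminusE} and induction, some smooth irreducible curve in $|H-E|$ carries a line bundle of type $\e^{\,-}$. We conclude by Proposition \ref{prop:step}, with $a=e_1-1$, $b=e_k+1$ and $U=\cO(e_2)\oplus\cdots\oplus\cO(e_{k-1})$. Here $a>b$, because $e_1-e_k\geq4$.
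\end{proof}

\begin{Ex}
The simplest type that is not tame is $\e=(2,0,-2)$, with $u(\e)=5$ and $u^*(\e)=4$. In genus $4$ it is the type of the canonical bundle on a trigonal curve whose $g^1_3$ is a theta characteristic. Theorem \ref{thm:types} shows that such curves occur in $|H|=\PP^4$, and that $\Sigma_\e(|H|)$ has dimension $3$.
\end{Ex}

\begin{Rem}
At a line bundle on a smooth curve in $|H|$, the map $\kappa_L$ factors through the tangent space of the universal Picard variety over the Hurwitz space. So whenever $u^*(\e)\leq g$, the universal splitting locus has a generically smooth component of the expected codimension $u(\e)$, even if $u(\e)>g$. Pflueger \cite[Question A.4]{Pfl22} asked when there is such a component which is also generically finite over its image in the Hurwitz space, and Bud and Haburcak \cite{BH26} give a numerical criterion of this kind. We make no claim about generic finiteness.
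\end{Rem}

\section{Petri general covers over number fields}

As in \cite{ABFS16} and \cite[\S8]{FFR25}, we use du Val linear systems on a blow-up of the plane at nine points of a cubic. We obtain a smaller field by allowing the cubic to be nodal.

\begin{Prop}\label{prop:halphen}
Let $K\subset\bC$ be a subfield. Let $J\subset\PP^2_K$ be a geometrically integral cubic with a smooth $K$-point and a line bundle $\eta$ of order exactly $k$. Then for every $g\geq1$ there is a Petri general cover of degree $k$ and genus $g$ defined over $K$.
\end{Prop}

\begin{proof}
Let $p_9$ be the given point. Choose a $K$-rational divisor $p_1+\cdots+p_8$ in the very ample system $|\cO_J(3)(-p_9)\otimes\eta^{-1}|$, consisting of distinct smooth points other than $p_9$. Let $X$ be the blow-up of $\PP^2$ at $p_1,\dots,p_9$, let $E_9$ be the exceptional curve over $p_9$, and identify $J$ with its strict transform. All of these are defined over $K$. We have $J\in|-K_X|$ and $\cO_J(J)\cong\eta$.

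The sequences $0\to\cO_X((i-1)J)\to\cO_X(iJ)\to\eta^i\to0$ show that $h^0(\cO_X(iJ))=1$ and $h^1(\cO_X(iJ))=0$ for $0\leq i<k$. They also show that $|kJ|$ is a pencil with a member disjoint from $J$. This complete pencil on a rational surface defines a morphism $\pi\colon X\to\PP^1$ over $K$ with connected fibres, which have genus one by adjunction. So $X$ is a Halphen surface of index $k$.

Put $H:=gJ+E_9$. This class is nef and big, with $H\cdot J=1$ and arithmetic genus $g$. A line bundle of degree one on $J$ has $h^0=1$ and $h^1=0$. Starting from $H^1(\cO_X(E_9))=0$ and restricting to $J$, we find inductively that for all $i\geq1$ the group $H^1(\cO_X(iJ+E_9))$ vanishes and $|iJ+E_9|$ has a member not containing $J$. For $i=1$, such a member does not contain $E_9$, because $h^0(\cO_X(J))=1$. It is then disjoint from $E_9$, because $(J+E_9)\cdot E_9=0$.

It follows that the base locus of $|H|$ is contained in $J$. A general member of $|H|$ meets $J$ with multiplicity one, so it is smooth along $J$. By Bertini's theorem it is smooth everywhere, and it is connected since $H$ is nef and big. By Theorem \ref{thm:petri}, the Petri general curves contain a dense Zariski open subset of $|H|\cong\PP^g$. Since $K$ is infinite, this subset contains a $K$-point.
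\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
For $k\leq10$ and $k=12$, there are elliptic curves over $\bQ$ with a rational point of order $k$, see \cite{Kub76}, and Proposition \ref{prop:halphen} applies with $K=\bQ$.

For any $k\geq3$, put $\zeta:=e^{2\pi i/k}$ and $K:=\bQ(\zeta+\zeta^{-1})$. Let $J$ be the nodal cubic
\[
y^2=x^2\bigl(x+(\zeta-\zeta^{-1})^2\bigr),
\]
which is defined over $K$. The two tangent lines at its node are defined over $\bQ(\zeta)$ and conjugate over $K$. So the group of smooth $K$-points of $J$ is the kernel of the norm map $\bQ(\zeta)^*\to K^*$. It contains $\zeta$, which gives a line bundle of order exactly $k$ on $J$. Proposition \ref{prop:halphen} completes the proof.
\end{proof}

\begin{thebibliography}{ABFS16}

\bibitem[ABFS16]{ABFS16}
E.~Arbarello, A.~Bruno, G.~Farkas, and G.~Sacc\`a.
Explicit Brill-Noether-Petri general curves.
\emph{Comment. Math. Helv.}, 91(3):477--491, 2016.

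\bibitem[AIK77]{AIK77}
A.~Altman, A.~Iarrobino, and S.~Kleiman.
Irreducibility of the compactified Jacobian.
In \emph{Real and complex singularities (Oslo, 1976)}, pages 1--12. Sijthoff and Noordhoff, 1977.

\bibitem[Bay18]{Bay18}
A.~Bayer.
Wall-crossing implies Brill-Noether: applications of stability conditions on surfaces.
In \emph{Algebraic geometry: Salt Lake City 2015}, Proc. Sympos. Pure Math. 97, pages 3--27. Amer. Math. Soc., 2018.

\bibitem[BH26]{BH26}
A.~Bud and R.~Haburcak.
Pointed Hurwitz--Brill--Noether theory, 2026, arXiv:2610.38023.

\bibitem[CG97]{CG97}
N.~Chriss and V.~Ginzburg.
\emph{Representation theory and complex geometry}. Birkh\"auser, 1997.

\bibitem[CPJ22]{CPJ22}
K.~Cook-Powell and D.~Jensen.
Tropical methods in Hurwitz-Brill-Noether theory.
\emph{Adv. Math.}, 398:Paper No. 108199, 2022.

\bibitem[FFR25]{FFR25}
G.~Farkas, S.~Feyzbakhsh, and A.~Rojas.
Hurwitz-Brill-Noether theory via $K3$ surfaces and stability conditions, 2025, arXiv:2505.19890.

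\bibitem[JR21]{JR21}
D.~Jensen and D.~Ranganathan.
Brill-Noether theory for curves of a fixed gonality.
\emph{Forum Math. Pi}, 9:Paper No. e1, 2021.

\bibitem[Kub76]{Kub76}
D.~Kubert.
Universal bounds on the torsion of elliptic curves.
\emph{Proc. London Math. Soc. (3)}, 33(2):193--237, 1976.

\bibitem[Lar21]{Lar21}
H.~Larson.
A refined Brill-Noether theory over Hurwitz spaces.
\emph{Invent. Math.}, 224(3):767--790, 2021.

\bibitem[Laz86]{Laz86}
R.~Lazarsfeld.
Brill-Noether-Petri without degenerations.
\emph{J. Differential Geom.}, 23(3):299--307, 1986.

\bibitem[LLV25]{LLV25}
E.~Larson, H.~Larson, and I.~Vogt.
Global Brill-Noether theory over the Hurwitz space.
\emph{Geom. Topol.}, 29(1):193--257, 2025.

\bibitem[Muk84]{Muk84}
S.~Mukai.
Symplectic structure of the moduli space of sheaves on an abelian or $K3$ surface.
\emph{Invent. Math.}, 77(1):101--116, 1984.

\bibitem[Pfl17]{Pfl17}
N.~Pflueger.
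Brill-Noether varieties of $k$-gonal curves.
\emph{Adv. Math.}, 312:46--63, 2017.

\bibitem[Pfl22]{Pfl22}
N.~Pflueger.
Linear series with $\rho<0$ via thrifty lego-building, 2022, arXiv:2201.08869.

\bibitem[SD74]{SD74}
B.~Saint-Donat.
Projective models of $K$-$3$ surfaces.
\emph{Amer. J. Math.}, 96:602--639, 1974.

\bibitem[Vog26]{Vog26}
I.~Vogt.
Recent advances in Brill--Noether theory and the geometry of Brill--Noether curves, 2026, arXiv:2602.03660.

\end{thebibliography}

\end{document}
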